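# The hydrodynamic volume of a weltering dipolar Fermi gas: derivation from the Boltzmann equation and limit of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-amplitude shape oscillations, or weltering, of a harmonically trapped dipolar Fermi gas at small Knudsen number Kn. Wang and Bohn described their damping by a hydrodynamic volume with three fitted constants, for prolate traps excited along the long axis. We derive their width equations from the nonlinear Boltzmann equation, with an error bound and no fitted constant. The result holds for any trap anisotropy, dipole orientation and amplitude. The volume is $\frac{10\pi}{3}(2L)^{3/2}\sigma_x\sigma_y\sigma_z$, where $L\sim\ln(1/{\rm Kn})$ and the $\sigma_i$ are the instantaneous widths, with relative error $O(\ln L/L)$ on bounded time intervals. We also prove that every weltering motion in a nonspherical trap amplifies short buoyancy waves exponentially, uniformly in Kn. The time window of the derivation is therefore of optimal order. Beyond it, the damping is no longer determined by the trap, the particle number and the dipole tilt.

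## I. Introduction

Collisionally shielded polar molecules can scatter many times per trap period. A nondegenerate sample then responds to a trap quench as a fluid does, with slowly damped oscillations of its widths. The damping is hard to calculate because the viscosity of a dilute gas does not depend on density. The viscous dissipation integral diverges in the outskirts of the cloud, where hydrodynamics fails.

Wang and Bohn [1] absorbed this divergence into an effective volume $\mathcal V_{\rm hy}$. Fits to Monte Carlo simulations gave their main result,

$$
\mathcal V_{\rm hy}=\frac{4\pi}{3}\Big(\frac{6k_BT_0}{m\bar\omega^2}\Big)^{3/2}\eta,\qquad
\eta\approx2.21+0.67\Big(1+0.26\frac{\sigma_{\rm coll}(\Theta)}{\bar\sigma_{\rm coll}}\Big)\frac{N}{10^5}. \tag{1}
$$

Here $\bar\omega$ is the geometric mean trap frequency and $\Theta$ the dipole tilt. The formula is restricted to prolate traps, axial excitation and the simulated range of $N$.

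The closest analytical work is that of Kavoulakis, Pethick and Smith [2]. For small oscillations with isotropic scattering, they cut the integral off at unit optical depth. They obtained a volume proportional to $\ln^{3/2}(1/{\rm Kn})$ and conjectured that this leading term is exact. Other treatments use moment or variational closures [3], frequency-dependent viscosities [4], or anisotropic fluid dynamics [5]. None of these bounds its error relative to the Boltzmann equation.

Our purpose is to determine $\mathcal V_{\rm hy}$ without a cutoff prescription, closure or fit, and to find how long such a volume remains meaningful. We prove that the logarithmic law anticipated in Ref. [2] gives the leading viscous force at finite amplitude and for anisotropic collisions. We then show that a parametric instability ends its validity. Parametric excitation of internal gravity waves by periodic flows is known in stratified fluids [6]. Here it is established for the nonlinear Boltzmann equation and for every weltering trajectory, periodic or not.

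Section II sets up the kinetic problem and Sec. III states the results. Section IV gives the proofs, with supporting estimates in the appendices. Section V discusses their scope.

## II. Kinetic method

We set $m=k_B=1$ and take the initial temperature and the initial geometric mean width $R_0$ as units. The distribution $f$, normalized to one, obeys

$$
\partial_tf+\sum_i(v_i\partial_{r_i}-\omega_i^2r_i\partial_{v_i})f=\frac1\varepsilon\,\mathcal C[f],\qquad
\mathcal C[f]=\int d^3v_*\,d\Omega'\,B\,(f'f'_*-ff_*). \tag{2}
$$

The cross section is $d\sigma/d\Omega'=a^2B_0(\hat k,\hat k')$, and

$$
B=|v-v_*|B_0,\qquad \varepsilon=\frac{R_0^2}{Na^2},\qquad L=\ln\frac1\varepsilon .
$$

We allow any angular dependence satisfying

$$
0<B_0\le C\ \text{a.e.},\qquad \int B_0\,d\Omega'\ge c,\qquad B_0(\hat k,\hat k')=B_0(\hat k',\hat k)=B_0(-\hat k,-\hat k'). \tag{3}
$$

Identical fermionic dipoles at threshold [7] have $a=a_d$ and $B_0=2[(\hat{\mathcal E}\cdot\hat e_-)^2-(\hat{\mathcal E}\cdot\hat e_+)^2]^2$, where $\hat e_\pm$ is the direction of $\hat k\pm\hat k'$. They satisfy Eq. (3) for every dipole axis $\hat{\mathcal E}$. The Knudsen number of Ref. [1] is ${\rm Kn}=(15\sqrt\pi/4)\,\varepsilon$.

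Throughout, a solution means a positive classical solution that decays fast enough for the local conservation laws and entropy balance to hold. We assume it exists on the time interval considered. No bound on its derivatives enters our estimates.

The ideal scaling motion [8] is

$$
\ddot b_i+\omega_i^2b_i=\theta/b_i,\qquad \theta=(b_1b_2b_3)^{-2/3}, \tag{4}
$$

with $\theta(0)=1$ and otherwise arbitrary initial data. It conserves $E_b=\frac12\sum_i(\dot b_i^2+\omega_i^2b_i^2)+\frac32\theta$. Hence $b_i$ and $\theta$ are bounded above and away from zero, and all their time derivatives are bounded. The letters $c$ and $C$ denote positive constants that depend only on the trap, $B_0$ and this motion. They may change from line to line.

Introduce comoving variables and rates,

$$
x_i=\frac{r_i}{b_i},\quad u_i=\frac{v_i-\dot b_ix_i}{\sqrt\theta},\quad w_i=\frac{\sqrt\theta}{b_i},\quad s_i=\frac{\dot b_i}{b_i}-\frac13\sum_j\frac{\dot b_j}{b_j}. \tag{5}
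$$

The Jacobian is one, and $F(x,u,t)=f(r,v,t)$ satisfies

$$
\mathcal DF=\frac{\theta^2}{\varepsilon}\mathcal C[F],\qquad
\mathcal D=\partial_t+\sum_i\big[w_i(u_i\partial_{x_i}-x_i\partial_{u_i})-s_iu_i\partial_{u_i}\big]. \tag{6}
$$

Let $n(x)$ and $M(u)$ be standard normal densities. The Gaussian ansatz is $G=nM$. With $A_{ij}=u_iu_j-\frac13u^2\delta_{ij}$ and $A_i=A_{ii}$, it obeys $\mathcal DG=G\sum_is_iA_i$. We measure departures from it by the relative entropy $H$:

$$
z=\frac FG,\qquad q=F\ln z-F+G\ge0,\qquad h=\int q\,d^3u,\qquad H=\int h\,d^3x. \tag{7}
$$

In terms of the local entropy production $D=-\int\mathcal C[F]\ln F\,d^3u\ge0$ and the stress $\Pi_i=\int FA_i\,d^3u$, Eq. (6) gives

$$
\dot H+\frac{\theta^2}{\varepsilon}\int D\,d^3x=-\sum_is_i\int\Pi_i\,d^3x. \tag{8}
$$

We write $\langle\cdot\rangle$ for the average with weight $M$ and $\|\cdot\|$ for its norm. Double brackets $\langle\!\langle\cdot\rangle\!\rangle$ denote integration against $BMM_*\,d^3u\,d^3u_*\,d\Omega'$. Put $\Delta\phi=\phi'+\phi'_*-\phi-\phi_*$ and $\mathcal L\phi=-\int BM_*\Delta\phi\,d^3u_*d\Omega'$.

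Appendix A shows that $\mathcal L\phi_i=A_i$ has a solution orthogonal to the collision invariants, with $|\phi_i|+|\nabla\phi_i|\le C(1+u^2)^2$. The viscosity matrix is

$$
\mu_{ij}=\langle A_i\phi_j\rangle=\tfrac14\langle\!\langle\Delta\phi_i\Delta\phi_j\rangle\!\rangle . \tag{9}
$$

Its rows sum to zero, and it is positive definite on vectors whose components sum to zero. The physical viscosity is $\mu_{iijj}=\mu_{ij}\sqrt{mk_BT}/a^2$, which Ref. [1] evaluates in the lowest Sonine approximation.

## III. Results

Let $\{\cdot\}$ be the average over $f$, let $\sigma_i^2=\{r_i^2\}$, and let $E$ be the energy per particle. Define

$$
T=\frac13\Big[2E-\sum_j(\omega_j^2\sigma_j^2+\dot\sigma_j^2)\Big],\qquad S=\ln(\sigma_1\sigma_2\sigma_3T^{3/2}). \tag{10}
$$

In these units the width equations of Ref. [1] read

$$
\ddot\sigma_i+\omega_i^2\sigma_i-\frac T{\sigma_i}=-\frac25\,\varepsilon\mathcal V_{\rm hy}\frac{\sqrt T}{\sigma_i}\sum_j\mu_{ij}\frac{\dot\sigma_j}{\sigma_j}. \tag{11}
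$$

Ideal weltering conserves $S$, and at fixed energy $S$ is largest in equilibrium. Its growth therefore measures the damping. The model (11) predicts

$$
\dot S=\frac{2\varepsilon\mathcal V_{\rm hy}}{5\sqrt T}\sum_{ij}\mu_{ij}\frac{\dot\sigma_i\dot\sigma_j}{\sigma_i\sigma_j}. \tag{12}
$$

**Theorem 1.** *Let $f$ solve Eq. (2) with $H(0)\le\varepsilon$. Let $\sigma_i^{\rm mod}$ solve Eq. (11) with the same energy and the same initial $\sigma_i$ and $\dot\sigma_i$, using*

$$
\boxed{\ \mathcal V_{\rm hy}=\frac{10\pi}{3}(2L)^{3/2}\,\sigma_1\sigma_2\sigma_3\ } \tag{13}
$$

*evaluated on the model's own widths. For sufficiently small $\varepsilon$ and $0\le t\le cL$,*

$$
H+|\sigma_i-\sigma_i^{\rm mod}|+|\dot\sigma_i-\dot\sigma_i^{\rm mod}|\le Ce^{Ct}\,\varepsilon L^{1/2}\ln L. \tag{14}
$$

Every sudden change of the trap frequencies from equilibrium is covered, since it has $H(0)=0$.

For a moving cloud in a nonspherical trap, Eqs. (12) and (30) below show that viscosity changes $S$ by at least $c\varepsilon L^{3/2}(t-1)$. Equation (14) therefore fixes the coefficient in Eq. (13), with relative error $O(\ln L/L)$ at fixed time. Any further dependence of the volume on aspect ratio or tilt lies within this error. The relative error still tends to zero for $t\le c\ln L$.

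At the equilibrium widths, Eq. (13) replaces the fit in Eq. (1) by

$$
\eta=\frac52\Big[\frac13\ln\frac{15\sqrt\pi}{4\,{\rm Kn}}\Big]^{3/2}. \tag{15}
$$

The table evaluates both formulas with ${\rm Kn}=2.22\times10^4/N$, as in Ref. [1].

| $N/10^5$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| Fit (1) at $\Theta=90^\circ$ | 3.7 | 4.5 | 5.2 | 6.0 |
| Eq. (15) | 4.0 | 4.6 | 5.0 | 5.4 |

They agree to about 10%. This is better than the theorem guarantees, because $L$ is only 4 to 5 here.

The exponential factor in Eq. (14) cannot be removed.

**Theorem 2.** *Suppose the $\omega_i$ are not all equal and $b(t)$ is not the equilibrium. There are $\gamma,\delta_0>0$ and smooth compactly supported functions $0\le\chi_i\le\frac12$ with the following property. For $\varepsilon\le\delta\le\delta_0$, add a velocity ripple to the Gaussian,*

$$
F(0)=n(x)M(u-U(x)),\qquad U_i=\sqrt\delta\,\chi_i(x)\cos\frac{x^2-x_i^2}{2\delta^{1/4}}, \tag{16}
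$$

*so that $H(0)\le\delta$. Every solution with these data and with $F\le1/\delta$ satisfies*

$$
S(t)-S(0)\ge\delta\,(ce^{\gamma t}-C),\qquad 0\le t\le c\ln(1/\delta). \tag{17}
$$

The condition $F\le1/\delta$ is physically mild. Occupation numbers at most one already give $F\le(T/T_F)^3$, with the initial temperature and Fermi temperature.

By Eq. (12), a volume chosen to reproduce the damping (17) must have a time average

$$
\overline{\mathcal V}_{\rm hy}\ge\frac\delta\varepsilon\,\frac{ce^{\gamma t}-C}{t}. \tag{18}
$$

For $\delta=\varepsilon$ both theorems apply. At $t=(2/\gamma)\ln L$, the bound (18) is of order $L^2/\ln L\gg L^{3/2}$. Thus $\ln L$ is the optimal order of the time window for the initial data of Theorem 1. At $t=cL$ the required volume exceeds a positive power of $1/{\rm Kn}$. For a fixed small ripple it is at least proportional to $1/\varepsilon$, that is, to $N$.

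## IV. Hydrodynamic formulation

We use tools from the theory of hydrodynamic limits: relative entropy, square-root fluctuations and renormalization [9,10]. At fixed $(x,t)$ write

$$
z=(1+g)^2,\quad p=\sqrt{z'z'_*}-\sqrt{zz_*},\quad \bar p=\langle\!\langle p^2\rangle\!\rangle^{1/2},\quad \bar h=\frac hn,\quad \Xi_i=\frac n2\langle\!\langle p\,\Delta\phi_i\rangle\!\rangle ,
$$

with $g\ge-1$. Let $g^\perp$ be the part of $g$ orthogonal to $1$, $u$ and $u^2$. Appendix B proves, with no smallness assumption,

$$
\|g\|^2\le\bar h,\qquad n\bar p\le\sqrt D,\qquad \|g^\perp\|\le C(\bar p+\bar h), \tag{19a}
$$

$$
\langle u^2g^2\,1_{u^2>\zeta}\rangle\le8\bar h+Ce^{-\zeta/8}\qquad(\zeta\ge8), \tag{19b}
$$

$$
n\langle u^2g^2\rangle+|\Pi_i-\Xi_i|\le C\big[h+n\min(1,\bar p)^{3/2}\big]. \tag{19c}
$$

Since $A_{ij}$ is orthogonal to the collision invariants, these imply

$$
\Big|\int FA_{ij}\,d^3u\Big|\le Cn\big(\|g^\perp\|+\langle u^2g^2\rangle\big)\le C\big[h+\min(n,\sqrt D)\big]. \tag{20}
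$$

### A. Viscous stress of the trapped gas

We begin with a rough bound. The region $n\ge\varepsilon$ has volume $O(L^{3/2})$, and the Gaussian mass outside it is $O(\varepsilon L^{1/2})$. In Eq. (20), use $n$ outside this region and $C\sqrt D\le\theta^2D/2\varepsilon+C'\varepsilon$ inside. Equation (8) and Gronwall's inequality give

$$
H(t)+\int_0^t\!dt'\!\int\Big(\frac D\varepsilon+|\Pi_i|\Big)d^3x\le Ce^{Ct}\big[H(0)+\varepsilon L^{3/2}\big]. \tag{21}
$$

In this subsection and the next, assume $H(0)\le\varepsilon$. Choose a smooth cutoff $0\le\chi(x)\le1$, equal to one for $n\ge\varepsilon L^5$ and zero for $n\le\varepsilon L^4$, with $|\nabla\chi|\le CL^{1/2}$. The shell $\varepsilon\le n\le\varepsilon L^5$ has volume $O(L^{1/2}\ln L)$. Hence

$$
V_\chi=\int\chi\,d^3x=V_L+O(L^{1/2}\ln L),\qquad V_L=\frac{4\pi}3(2L)^{3/2}.
$$

Set $W=h+D/\varepsilon+\varepsilon$, so that $\sqrt D\le W$. On the support of $\chi$, Eqs. (19) give

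$$
n\bar p^2\le W/L^4,\qquad n\langle\!\langle g^2\rangle\!\rangle\le CW,\qquad |\Pi_i-\Xi_i|\le C(h+W/L^2). \tag{22}
$$

The last estimate uses $n\bar p^{3/2}=(n\bar p^2)^{1/2}(n\bar p)^{1/2}$. By Eq. (21), the integral of $W$ over this support and over $[0,t]$ is at most $Ce^{Ct}\varepsilon L^{3/2}$.

To identify the stress in the bulk, let $\Gamma(z)=2(z-1)/(z+1)$. The three functions $\Gamma$, $\Gamma-z\Gamma_z+1$ and $\sqrt z\,\Gamma_z-1$ are $O(\min(1,|g|))$. Equation (6) implies

$$
\mathcal D(G\Gamma)=\frac{\theta^2}\varepsilon\Gamma_z\,\mathcal C[F]+(\Gamma-z\Gamma_z)\,G\sum_js_jA_j. \tag{23}
$$

Let $\tilde\phi_i$ be $\phi_i$ cut off smoothly at $|u|\sim L^{1/4}$. Then $|\tilde\phi_i|\le CL$, and $\phi_i-\tilde\phi_i$ is $O(1/L)$ in every polynomially weighted Gaussian norm. Use

$$
z'z'_*-zz_*=p^2+2p\sqrt z\,(1+g_*),\qquad \langle\!\langle p\tilde\phi_i\rangle\!\rangle=-\tfrac14\langle\!\langle p\Delta\tilde\phi_i\rangle\!\rangle .
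$$

The Cauchy–Schwarz inequality and Eq. (22) then give

$$
\frac1n\int\Gamma_z\mathcal C[F]\tilde\phi_i\,d^3u
=2n\langle\!\langle p\tilde\phi_i\rangle\!\rangle+O\big(Ln\bar p^2+Ln\bar p\langle\!\langle g^2\rangle\!\rangle^{1/2}\big)
=-\Xi_i+O(W/L). \tag{24}
$$

Let $y(t)$ be bounded with bounded derivative. Multiply Eq. (23) by $y\varepsilon\theta^{-2}\chi\tilde\phi_i/n$ and integrate over $u$, $x$ and time. On the left, integrate by parts, using that the flow of $\mathcal D$ preserves volume. Since $|x|\le\sqrt{2L}$ on the support, each resulting spatial integrand, including those at the time endpoints, is bounded by

$$
C\varepsilon L^{1/2}\|g\|\le CL^{1/2}(\varepsilon/n)^{1/2}(\varepsilon h)^{1/2}\le C(h+\varepsilon)/L^{3/2}.
$$

The last term of Eq. (23) contributes $y\varepsilon\theta^{-2}\chi\,[-(\mu s)_i+O(\|g\|+1/L)]$. Together with Eq. (24), this yields

$$
\int_0^ty\Big[\int\chi\,\Xi_i\,d^3x+\frac{\varepsilon V_\chi}{\theta^2}(\mu s)_i\Big]dt'=O(e^{Ct}\varepsilon L^{1/2}). \tag{25}
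$$

It remains to control the outskirts. The bulk already accounts for nearly all the entropy production that Eq. (8) allows. Indeed, expanding $\langle\!\langle(np+\frac{\varepsilon}{2\theta^2}\sum_is_i\Delta\phi_i)^2\rangle\!\rangle\ge0$ and using $n^2\bar p^2\le D$ gives

$$
-\frac{\theta^2}\varepsilon D-s\cdot\Xi\le s\cdot\Xi+\frac\varepsilon{\theta^2}\,s\cdot\mu s .
$$

Insert this, with Eq. (22), in the part of Eq. (8) weighted by $\chi$. Treat the part weighted by $1-\chi$ as in the derivation of Eq. (21). Only the shell volume now appears:

$$
\begin{aligned}
\dot H+\frac{\theta^2}{2\varepsilon}\int(1-\chi)D\,d^3x\le{}&\sum_is_i\Big[\int\chi\,\Xi_i\,d^3x+\frac{\varepsilon V_\chi}{\theta^2}(\mu s)_i\Big]\\
&+CH+\frac C{L^2}\int\chi W\,d^3x+C\varepsilon L^{1/2}\ln L .
\end{aligned}
$$

Equation (25) with $y=s_i$ and Gronwall's inequality bound $H$ and the outer entropy production. Equation (20) then bounds the outer stress, so

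$$
H(t)+\int_0^t\!dt'\!\int(1-\chi)\Big(\frac D\varepsilon+|\Pi_i|\Big)d^3x\le Ce^{Ct}\varepsilon L^{1/2}\ln L. \tag{26}
$$

Combining Eqs. (22), (25) and (26) removes the auxiliary cutoff:

$$
\int_0^ty\Big[\int\Pi_i\,d^3x+\frac{\varepsilon V_L}{\theta^2}(\mu s)_i\Big]dt'=O(e^{Ct}\varepsilon L^{1/2}\ln L). \tag{27}
$$

### B. The hydrodynamic volume

The moments $r_i^2$ and $r_iv_i$ of Eq. (2) give, exactly,

$$
\ddot\sigma_i+\omega_i^2\sigma_i-\frac T{\sigma_i}=\frac{T_i-T}{\sigma_i},\qquad
T_i=\{v_i^2\}-\dot\sigma_i^2=\theta\Big(\{u_i^2\}-\frac{\{x_iu_i\}^2}{\{x_i^2\}}\Big), \tag{28}
$$

and $T=\frac13\sum_iT_i$.

Let $X$ be a quadratic polynomial in $(x,u)$ with zero mean under $G$. For small $|\lambda|$, the entropy inequality gives $\lambda\{X\}\le H+\ln\int Ge^{\lambda X}\le H+C\lambda^2$. Thus $\{X\}=O(\sqrt H)$ when $H$ is small, as it is for $t\le cL$. It follows that

$$
(\sigma,\dot\sigma,E)=(b,\dot b,E_b)+O(\sqrt H),\qquad T_i-T=\theta\int\Pi_i\,d^3x+O(H).
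$$

Apply Eq. (27) with $y=\theta/b_i$. After time integration, the force on the right of Eq. (28) may be replaced by $-\varepsilon V_L(\mu s)_i/(\theta b_i)$, up to the error in Eq. (27). Because $b_1b_2b_3=\theta^{-3/2}$, this is the force in Eq. (11) with the volume (13), evaluated at $(b,\dot b,E_b)$. Interchanging $(b,\dot b,E_b)$ and $(\sigma,\dot\sigma,E)$ in these forces costs only $O(e^{Ct}\varepsilon^{3/2}L^2)$, by Eqs. (21) and (26).

The true widths therefore satisfy the integral form of Eq. (11) up to $O(e^{Ct}\varepsilon L^{1/2}\ln L)$. Its vector field is uniformly Lipschitz near the ideal orbit. Gronwall's inequality gives Eq. (14) and keeps the model solution near that orbit for $t\le cL$. This proves Theorem 1. ∎

The volume that actually dissipates is the ellipsoid $\sum_ir_i^2/\sigma_i^2\le2L$. Equation (13) is $5/2$ times larger because Eq. (11) carries the prefactor $2/5$. This factor matters when Refs. [1] and [2] are compared.

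### C. Linear analysis of buoyancy waves

An isothermal trapped gas is stably stratified. As Sec. IV D will show, short waves polarized along axis $i$ obey

$$
\dot P=\tfrac12sP+\kappa wQ,\qquad \dot Q=-\tfrac12sQ-\kappa wP, \tag{29}
$$

where $s=s_i$, $w=w_i$ and $\kappa=\sqrt{2/5}\,x_i$. Every real $\kappa$ occurs somewhere in the cloud. We show that some of these oscillators must grow, using a trace formula of the type introduced in Ref. [11].

First, the strain cannot die out. Suppose all $s_i$ vanish on a time interval. Then $b_i=\beta_i\bar b$ with constants $\beta_i$ of product one, and $\ddot{\bar b}+\omega_i^2\bar b=\beta_i^{-2}\bar b^{-3}$. Two distinct trap frequencies force $\bar b$ to be constant, so the cloud is in equilibrium. The equilibrium is the unique minimum of $E_b$ and lies off the compact energy surface of our motion. Hence $\int_0^1\sum_is_i^2\,dt$ has a positive minimum over initial points on that surface. For each $t$, some axis therefore satisfies

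$$
I(t)\equiv\int_0^t\frac{s_i^2}{w_i}\,dt'\ge c\,(t-1). \tag{30}
$$

For this axis, solve Eq. (29) with $(P,Q)(0)=(0,1)$, and set $\Psi_\pm=P\pm iQ$. For ${\rm Im}\,\kappa\ge0$,

$$
\frac d{dt}\big(|\Psi_+|^2-|\Psi_-|^2\big)=2w\,{\rm Im}\,\kappa\,\big(|\Psi_+|^2+|\Psi_-|^2\big)\ge0 .
$$

So $\Psi_+\ne0$, and $\rho=\Psi_-/\Psi_+$ obeys

$$
|\rho|\le1,\qquad \dot\rho=2i\kappa w\rho+\tfrac12s(1-\rho^2). \tag{31}
$$

The function $\Lambda(\kappa)=\frac12\int_0^ts\rho\,dt'$ is bounded and analytic in the upper half-plane. On the real axis, ${\rm Re}\,\Lambda=\ln|\Psi_+(t)|$. Equation (31) gives

$$
\Lambda=\frac1{i\kappa}\int_0^t\frac s{4w}\Big(\dot\rho-\frac s2+\frac s2\rho^2\Big)dt'.
$$

For $k=1,2$ we have $d\rho^k/dt=2ik\kappa w\rho^k+O(1)$. Integration by parts thus gives $\int_0^ty\rho^k\,dt'=O((1+t)/|\kappa|)$ for any bounded $y$ with bounded derivative. Integrating the $\dot\rho$ term by parts as well, we obtain for $|\kappa|\ge1$

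$$
\Lambda(\kappa)=\frac{iI(t)}{8\kappa}+O\Big(\frac1{|\kappa|}+\frac t{|\kappa|^2}\Big). \tag{32}
$$

Poisson's formula at $\kappa=i\kappa_0$, with $\kappa_0\ge1$, now reads

$$
\int_{-\infty}^\infty\frac{\kappa_0^2}{\kappa^2+\kappa_0^2}\ln|\Psi_+|\,d\kappa=\frac\pi8I(t)+O\Big(1+\frac t{\kappa_0}\Big).
$$

On the real axis the leading term of Eq. (32) is imaginary. The range $|\kappa|>\kappa_0$ therefore contributes only $O(1+t/\kappa_0)$. Fix $\kappa_0$ large, independently of $t$. By Eq. (30),

$$
\int_{-\kappa_0}^{\kappa_0}\max(0,\ln|\Psi_+|)\,d\kappa\ge ct-C .
$$

Jensen's inequality then gives some $\gamma>0$ with

$$
\int_{-\kappa_0}^{\kappa_0}\big[P(t)^2+Q(t)^2\big]d\kappa\ge ce^{\gamma t}-C. \tag{33}
$$

### D. Excess damping

We transfer this growth to the nonlinear Boltzmann equation with a short-wavelength test function, in the spirit of geometric-optics stability theory [12]. Put $K=\delta^{-1/4}$ and $\ell=\ln(1/\delta)$. The right side of Eq. (21) is now at most $Ce^{Ct}\delta\ell^{3/2}$.

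Choose $\chi_i=\frac12$ on the box $|x_i|\le\sqrt{5/2}\,\kappa_0$, $1\le x_j\le2$ for $j\ne i$, with support in $x_j\ge\frac12$. Fix a time $t_1\le c\ell$, and label as axis 1 an axis for which Eq. (33) holds at $t_1$.

Let $Z_i=\sqrt\theta\,b_i$, so that $\dot Z_i=s_iZ_i$ and $w_iZ_i=\theta$. Consider a collision invariant

$$
\psi=\alpha+\sum_iZ_i\xi_iu_i+\tfrac12\tau(u^2-5),
$$

with coefficients depending on $(x,t)$. Direct differentiation gives

$$
\begin{aligned}
\mathcal D\psi={}&R_0+\sum_iw_iR_iu_i+\tfrac12R_4(u^2-5)\\
&+\sum_{ij}w_iZ_j(\partial_i\xi_j)A_{ij}-\tau\sum_is_iA_i+\tfrac12\sum_iw_i(\partial_i\tau)u_i(u^2-5),
\end{aligned} \tag{34}
$$

where

$$
R_0=\partial_t\alpha+\theta\big(\tfrac53\nabla\!\cdot\xi-x\cdot\xi\big),\quad
R_i=b_i^2\partial_t\xi_i+\partial_i\alpha-x_i\tau,\quad
R_4=\partial_t\tau+\tfrac23\theta\,\nabla\!\cdot\xi .
$$

At each $x$, let $(\tilde P,\tilde Q)$ solve Eq. (29) with final value $\chi_1\,(Q,-P)$ at $t_1$. The Wronskian $\tilde PQ-\tilde QP$ is constant, so $\tilde P(0)=\chi_1|\Psi_+(t_1)|^2$. The amplitudes $a_1=Z_1^{-1/2}\tilde P$ and $a_2=\sqrt{2/5}\,Z_1^{1/2}\tilde Q$ satisfy

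$$
b_1^2\,\partial_ta_1=x_1a_2,\qquad \partial_ta_2=-\tfrac25\theta x_1a_1 .
$$

With the phase $\Phi=K(x_2^2+x_3^2)/2$, take

$$
\begin{gathered}
\xi_1=a_1\cos\Phi,\qquad \xi_2=\big(\tfrac35x_1a_1-\partial_1a_1\big)\frac{\sin\Phi}{Kx_2},\qquad \xi_3=0,\\
\tau=a_2\cos\Phi,\qquad \alpha=\frac{a_2\sin\Phi}K .
\end{gathered} \tag{35}
$$

All terms of order $K^0$ cancel in $R_0,\dots,R_4$. The amplitudes and their derivatives of any fixed order are $O(e^{Ct_1})$. Hence every $R$ is $O(e^{Ct_1}/K)$, while $\nabla\xi$ and $\nabla\tau$ are $O(Ke^{Ct_1})$.

Now define $J=\int[(F-G)\psi-\tau q]\,d^3x\,d^3u$. Subtracting $\tau q$ trades the energy flux for an entropy flux, as in relative-energy arguments for heat-conducting fluids [13]. We have

$$
\mathcal Dq=\frac{\theta^2}\varepsilon\,\mathcal C[F]\ln z-(F-G)\sum_is_iA_i ,
$$

and $\psi$ is orthogonal to $\mathcal C[F]$ and to $GA_i$. Therefore

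$$
\begin{aligned}
\dot J={}&\int(F-G)\Big[R_0+\sum_iw_iR_iu_i+\tfrac12R_4(u^2-5)+\sum_{ij}w_iZ_j(\partial_i\xi_j)A_{ij}\Big]d^3x\,d^3u\\
&+\int\Big[\sum_iw_i(\partial_i\tau)j_i-h\,\partial_t\tau+\frac{\theta^2}\varepsilon\tau D\Big]d^3x .
\end{aligned} \tag{36}
$$

On the support of $\chi_1$, Appendix C bounds the flux by

$$
j=\int u\big[\tfrac12(F-G)(u^2-5)-q\big]d^3u,\qquad |j|\le C(\sqrt D+\ell^3h+\delta). \tag{37}
$$

Equation (19b) with $\zeta=8\ell$ gives $n\langle u^2g^2\rangle\le C(\ell h+\delta)$. Hence $\int|F-G|(1+u^2)\,d^3u\le C(\sqrt h+\ell h+\delta)$. Using also Eqs. (20) and (21) and $\sqrt D\le D/\varepsilon+\delta$, we find

$$
|J(t_1)-J(0)|\le Ce^{Ct_1}\big(K^{-1}\delta^{1/2}\ell+K\delta\ell^5\big)\le Ce^{Ct_1}\delta^{3/4}\ell^5 .
$$

Let $\mathcal N^2=\int n\chi_1^2|\Psi_+(t_1)|^2d^3x$. By Eq. (33), $\mathcal N^2\ge ce^{\gamma t_1}-C$. At the initial time,

$$
J(0)=\sum_i\int nZ_i\xi_iU_i\,d^3x=\tfrac12\sqrt{\delta Z_1(0)}\;\mathcal N^2+O(e^{Ct_1}\delta^{3/4}),
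$$

where the $\cos2\Phi$ term has been integrated by parts in $x_2$. At the final time, $(\int G\psi^2)^{1/2}\le C\mathcal N+Ce^{Ct_1}/K$. Writing $F-G=G(2g+g^2)$ gives

$$
J(t_1)\le C\mathcal N\sqrt{H(t_1)}+Ce^{Ct_1}\delta^{3/4}\ell^5 .
$$

If the constant in $t_1\le c\ell$ is small, all the remainders are $o(\sqrt\delta)$, uniformly in $t_1$. For $\mathcal N\ge1$ and small $\delta$, it follows that $H(t_1)\ge c\delta\mathcal N^2$. In every case,

$$
H(t_1)\ge c\delta(\mathcal N^2-1)\ge\delta(ce^{\gamma t_1}-C). \tag{38}
$$

Finally, we show that this growth damps the widths. Let $d$ be the largest deviation of $\{x_i^2\}$, $\{x_iu_i\}$ and $\{u^2\}$ from their Gaussian values. Integration by parts in Eq. (16) gives $d(0)=O(\delta^{3/4})$. By Eq. (21), the force in Eq. (28) has time-integrated magnitude $O(e^{Ct}\delta\ell^{3/2})$. Comparison with Eq. (4) then gives $d(t)\le Ce^{Ct}\delta^{3/4}$, so $d^2\le\delta$ for $t\le c\ell$.

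The definitions of $S$ and $H$ give

$$
S=\tfrac12\{x^2+u^2\}-3+O(d^2),\qquad H=\int F\ln F+\tfrac12\{x^2+u^2\}+3\ln2\pi .
$$

The $H$ theorem makes $\int F\ln F$ nonincreasing. Hence $S(t_1)-S(0)\ge H(t_1)-H(0)-C\delta$, and Eq. (38) proves Theorem 2. ∎

## V. Discussions and conclusions

The width equations of Ref. [1] follow from the nonlinear Boltzmann equation with the parameter-free volume (13). The derivation covers prolate, oblate and triaxial traps, arbitrary dipole orientation and any fixed amplitude. The dipoles enter the leading damping only through the viscosity matrix.

This description lasts for a time of order $\ln L$. After that, a ripple too weak to affect the early damping can dominate it. No function of $N$, $\Theta$ and the trap frequencies can describe both stages for all such initial states. A fixed ripple forces an apparent volume at least linear in $N$, although we do not claim that this explains the linear fit (1).

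Several limitations remain. The theorems are estimates for regular solutions, whose existence we have not proved. They concern the classical Boltzmann equation with an energy-independent cross section and no mean field. The constants are not evaluated and convergence is logarithmic, so a simulation may still be more accurate at a particular moderate Kn.

Both theorems also stop while only a small fraction of the oscillation has been lost. They do not give the complete decay curve. We have not determined how the buoyancy waves saturate, or whether an exactly Gaussian initial state seeds them through its own viscous correction.

## Appendix A: The linearized collision operator

Write $\mathcal L=\nu-\mathcal K_++\mathcal K_0$, where

$$
\nu=\int BM_*,\qquad \mathcal K_+\phi=\int BM_*(\phi'+\phi'_*),\qquad \mathcal K_0\phi=\int BM_*\phi_* .
$$

By Eq. (3), $\nu$ is comparable to $1+|u|$.

We use Grad's estimates for hard spheres [14]. In that case the operators $M^{1/2}\mathcal K_{+,0}M^{-1/2}$ have nonnegative symmetric kernels $k(u,u')$ satisfying

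$$
\sup_u\int k^2\,d^3u'<\infty,\qquad \int k\,d^3u'\le\frac C{1+|u|}.
$$

Since $B_0$ is bounded, our kernels are dominated by multiples of these. So are the kernels obtained by replacing $B$ with $\tilde B=\min(1,|u-u_*|)B_0$.

The first estimate shows that $\mathcal K_{+,0}$ map $L^2(M)$ into locally bounded functions, and that their restrictions to $|u|\le R$ are Hilbert–Schmidt. By the second estimate and Schur's test, the remainders tend to zero in norm as $R\to\infty$. The operators are therefore compact.

For both $B$ and $\tilde B$, the collision frequency is bounded below. The null space consists of the collision invariants, because $B_0>0$ almost everywhere. Weyl's theorem gives a spectral gap in both cases. Thus $\phi_i$ exists, and

$$
\|g^\perp\|^2\le C\int\tilde BMM_*(\Delta g)^2\,d^3u\,d^3u_*\,d\Omega' . \tag{A1}
$$

For pointwise bounds, put $m_4=(1+u^2)^2$. We claim that

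$$
\|\phi\|\le1\ \text{ and }\ |\mathcal L\phi|\le\nu m_4\quad\Longrightarrow\quad|\phi|\le Cm_4. \tag{A2}
$$

As $|u|\to\infty$ at fixed $u_*$, the ratio $[m_4(u')+m_4(u'_*)]/m_4(u)$ approaches $\frac12[1+(\hat k\cdot\hat k')^2]$. Equation (3) prevents $B_0$ from concentrating at $\hat k'=\pm\hat k$. The angular average of this limit is therefore below one, uniformly in $\hat k$.

For large $R$, the operator $1_{|u|>R}\,\nu^{-1}\mathcal K_+1_{|u|>R}$ is thus a contraction in the norm $\sup|\phi|/m_4$. It is also a contraction in $L^2(M)$, because $\nu\to\infty$. Now write

$$
\phi=\nu^{-1}(\mathcal L\phi-\mathcal K_0\phi+\mathcal K_+\phi).
$$

This bounds $\phi$ on $|u|\le R$. On $|u|>R$ it is an equation for the contraction, with a source bounded by $Cm_4$. The Neumann series converges in both norms, which proves Eq. (A2). In particular $|\phi_i|\le Cm_4$.

For the gradient, let $\phi_i^y(u)=\phi_i(u+y)$ with $|y|\le1$. Galilean invariance gives

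$$
\mathcal L(\phi_i^y-\phi_i)=A_i(u+y)-A_i(u)+\int B\,[M(u_*+y)-M(u_*)]\,\Delta\phi_i^y=O(|y|\nu m_4).
$$

The projection of $\phi_i^y-\phi_i$ on the collision invariants is $O(|y|)$, as one sees by moving the shift onto the Gaussian weight. The spectral gap and Eq. (A2) yield $|\phi_i^y-\phi_i|\le C|y|m_4$.

## Appendix B: Local entropy estimates

The first two inequalities in Eq. (19a) follow from

$$
z\ln z-z+1\ge(\sqrt z-1)^2,\qquad (X-Y)\ln(X/Y)\ge4(\sqrt X-\sqrt Y)^2 .
$$

The third follows from Eq. (A1), the boundedness of $\tilde B$, and the identity

$$
\Delta g=p-g'g'_*+gg_* . \tag{B1}
$$

For Eq. (19b), split the region $u^2>\zeta$ according to whether $z\le e^{u^2/4}$. Where this holds, $g^2\le e^{u^2/4}$, and the Gaussian integral is at most $Ce^{-\zeta/8}$. Elsewhere $\ln z\ge2$, and

$$
u^2g^2\le4z\ln z\le8(z\ln z-z+1).
$$

Separating $g^\perp$ from the collision invariants in the region $u^2\le\zeta$ now gives

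$$
\langle u^2g^2\rangle\le C\bar h+Ce^{-\zeta/8}+2\zeta\|g^\perp\|^2 .
$$

If $\bar h\ge1$, take $\zeta=8$. If $0<\bar h<1$, take $\zeta=8+8\ln(1/\bar h)$. Then $\zeta\|g^\perp\|^{1/2}\le\zeta\bar h^{1/4}\le C$, and

$$
\zeta\|g^\perp\|^2\le C\|g^\perp\|^{3/2}\le C\big[\bar h+\min(1,\bar p)^{3/2}\big].
$$

This bounds the first term in Eq. (19c).

For the second term, write

$$
\Pi_i=2n\langle A_ig\rangle+n\langle A_ig^2\rangle,\qquad \langle A_ig\rangle=\tfrac14\langle\!\langle\Delta\phi_i\Delta g\rangle\!\rangle ,
$$

and insert Eq. (B1). The term containing $p$ is $\Xi_i$. The two product terms are $O(n\|g\|^2)$ by the Cauchy–Schwarz inequality, since $B\Delta\phi_i$ grows only polynomially. The term $n\langle A_ig^2\rangle$ has just been bounded.

## Appendix C: The heat flux

Let $x$ lie in the fixed compact support of $\chi_1$. Split the integral in Eq. (37) at $|u|=4\ell$.

In the inner region, write $F-G=G(2g+g^2)$. The terms containing $g^2$ and $q$ are $O(\ell^3h)$. The linear term equals $n\langle u(u^2-5)g^\perp\rangle$, up to a Gaussian tail of size $O(\delta n\|g\|)$. By Eq. (19a), it is $O(\sqrt D+h+\delta)$.

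In the outer region, use

$$
\tfrac12(F-G)(u^2-5)-q=-F\ln F+F\big(\ln G+\tfrac12u^2-\tfrac32\big)-\tfrac12G(u^2-3).
$$

The bracket multiplying $F$ is bounded. Since $F\le1/\delta$ and $|u|>4\ell$, we have $F|\ln F|\le|u|F+e^{-|u|/2}$, by considering separately $F\ge e^{-|u|}$ and $F<e^{-|u|}$. The outer contribution is therefore at most

$$
C\int_{|u|>4\ell}u^2F\,d^3u+C\delta .
$$

Using $F\le2G(1+g^2)$ and Eq. (19b), this is at most $C(h+\delta)$. This proves Eq. (37).
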